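\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sP}{\mathcal P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\D}{\mathsf D}
\newcommand{\G}{\mathsf G}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isom}{\operatorname{Isom}}

\title{Recognizing flag bundles of finite and Kac--Moody type}
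\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Grojnowski and Shepherd-Barron, a flat projective scheme with several $\PP^1$-fibrations is a flag bundle. We prove three things. First, flatness and projectivity are unnecessary: the theorem holds for every quasi-compact and quasi-separated algebraic space. Second, it holds for arbitrary schemes and ind-schemes, with a Kac--Moody flag variety as fibre, whenever the generalized Cartan matrix of the fibrations is symmetric. Third, it is false for some non-symmetric affine matrices in characteristic $2$.
\end{abstract}

\section{Introduction}

In this paper a \emph{space} is a filtered colimit of algebraic spaces along closed immersions. No base is fixed, and no finiteness or separation condition is implied. A \emph{$\PP^1$-fibration} is a morphism of spaces whose pullback to any scheme is a smooth proper morphism of schemes with geometric fibres $\PP^1$.

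Following \cite{GS}, we call a space $X$ \emph{multiply fibred} when it is equipped with a finite set $\{\pi_i:X\to Y_i\}_{i\in I}$ of distinct $\PP^1$-fibrations. If $X$ is connected, the degrees of their relative tangent bundles on their fibres form a generalized Cartan matrix $C$. Let $\sF$ be the flag ind-scheme of $C$ over $\Z$, with its fibrations $\tau_i:\sF\to\sP_i$. When $C$ is of finite type this is the flag scheme of a Chevalley group.

A \emph{chart} of $X$ over a scheme $S$ is a morphism $\sF\times S\to X$ that maps every geometric fibre of every $\tau_i\times 1_S$ isomorphically onto a fibre of $\pi_i$. A morphism $X\to H$ is an \emph{\'etale $\sF$-bundle} if, \'etale locally on any $H$-scheme $S$, there is an $S$-isomorphism $\sF\times S\to X\times_HS$ whose projection to $X$ is a chart.

\begin{theorem}\label{main}
Let $X$ be a connected multiply fibred space.
\begin{enumerate}
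\item[(1)] If every indecomposable block of $C$ is of finite type or symmetric, then $X$ is an \'etale $\sF$-bundle over a stack $H$.
\item[(2)] Suppose that $X$ is an algebraic space which is either quasi-compact and quasi-separated, or locally of finite type over a scheme $\Sigma$ over which the $\pi_i$ are defined. Then $C$ is of finite type.
\item[(3)] If $X$ is an algebraic space and $C$ is of finite type, then $H$ is an algebraic space.
\end{enumerate}
\end{theorem}

For instance, every connected multiply fibred noetherian scheme is a flag bundle over an algebraic space. Part (1) also covers, in all characteristics, the affine types $\widetilde A$, $\widetilde D$, $\widetilde E$ and all symmetric indefinite types. The stack $H$ is not claimed to be algebraic in these cases.

Some hypothesis is needed in (2), because Kashiwara's flag scheme \cite{K1} is a multiply fibred scheme with any given symmetrizable matrix. The hypothesis in (1) cannot be dropped either.

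\begin{theorem}\label{wild}
Over any algebraically closed field of characteristic $2$ there is a connected, ind-projective, multiply fibred space, with Weyl group $\widetilde C_2$, that is not an \'etale $\sF$-bundle.
\end{theorem}

We do not decide whether (1) holds for all $C$ in characteristic zero.

Complex flag manifolds were characterized among Fano manifolds by their $\PP^1$-fibrations in \cite{OSWW}, and the Fano hypothesis was removed in \cite[Appendix A]{OSW}. The closest earlier result is the main theorem of \cite{GS}, which is Theorem \ref{main} for $X$ flat and projective over $\Sigma$. We know of no earlier recognition theorem of this kind in infinite type.

The comparison of Bott--Samelson varieties, one $\PP^1$-bundle at a time, comes from \cite{OSWW}. From \cite{GS} we take the idea of letting the base point vary over $X$, so that obstructions become sections of line bundles with no sections. Both papers rely on projectivity to bound the Weyl group and to pass from Bott--Samelson varieties to $X$; we use an explicit effective divisor and a rigidity lemma instead. In infinite type there is a further difficulty, since the line bundles of negative imaginary roots can have sections. There we prove that the obstruction groups themselves vanish, by means of global crystal bases.

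Sections \ref{lines} and \ref{weyl} construct $C$ and prove (2). Section \ref{towers} identifies the Bott--Samelson varieties of $X$ with those of $\sF$, and Section \ref{bundle} deduces (1) and (3). Theorem \ref{wild} is proved in Section \ref{example}.

\section{Lines and Cartan matrices}\label{lines}

Throughout, $k$ is an algebraically closed field. A morphism from a $k$-scheme $\Gamma$ to a space \emph{contracts} $\Gamma$ if its restriction to $\Gamma_{\rm red}$ factors through $\Spec k$. We need the rigidity lemma for targets that may not be separated.

\begin{lemma}\label{rigid}
Let $f:Z\to V$ be a proper morphism of schemes with $f_*\sO_Z=\sO_V$, and let $g:Z\to Y$ be a morphism to a space. Let $V^0\subseteq V$ be the set of points whose geometric fibres are contracted by $g$.
\begin{enumerate}
\item[(1)] $V^0$ is open, and over $V^0$ the morphism $g$ factors uniquely through $f$.
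\item[(2)] If $f$ is smooth of relative dimension $1$, then $V^0$ is also closed, and $g$ contracts any geometric fibre of which it contracts a non-empty open subset.
\end{enumerate}
\end{lemma}

\begin{proof}
We can take $V$ to be affine and $Y$ to be an algebraic space.

(1) Suppose that $g$ contracts $Z_v$ to $y$, and choose an affine \'etale neighbourhood $Y'\to Y$ of $y$. The \'etale $Z$-scheme $Z\times_YY'$ has a section over $Z_v$. By proper base change it has one over $Z\times_VV'$, for some \'etale neighbourhood $V'$ of $v$. The resulting morphism to the affine scheme $Y'$ factors through $V'$. So $V^0$ is open and the factorization exists \'etale locally on it.

It remains to prove uniqueness. Suppose that two morphisms $V\to Y$ agree on $Z$. Their equalizer $V''\to V$ is a monomorphism of schemes. The morphism $Z\to V''$ contracts all fibres, so it factors through $V$ locally. As $V$ is affine and $f_*\sO=\sO$, these factorizations are local sections of $V''\to V$. Hence $V''=V$.

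(2) The morphism $(f,g):Z\to V\times Y$ is locally of finite type, so the set $N$ where it is not quasi-finite is closed. A closed point of a geometric fibre $\Gamma$ lies in $N$ exactly when $g$ contracts a neighbourhood of it in $\Gamma$, because a monomorphism from an integral curve to a smooth curve is an open immersion. Since $\Gamma$ is irreducible, either it misses $N$, or it lies in $N$ and is contracted. Thus $V\setminus V^0=f(Z\setminus N)$, which is open.
\end{proof}

Now let $X$ be connected and multiply fibred. A geometric fibre of $\pi_i$ is an \emph{$i$-line}. If $\pi_j$ contracts one $i$-line, then that line is also a $j$-line. By Lemma \ref{rigid} the same then holds everywhere, and $\pi_i$, $\pi_j$ factor through each other. So for $i\neq j$ no $i$-line is contracted by $\pi_j$.

Write $\sO(\alpha_i)$ for the relative tangent bundle of $\pi_i$, and $C_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle$ for its degree on a $j$-line. For ind-projective $X$ the next statement is in \cite[\S2]{GS}.

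\begin{proposition}
$C$ is a generalized Cartan matrix.
\end{proposition}

\begin{proof}
Clearly $C_{ii}=2$. Let $i\ne j$, let $\ell$ be a $j$-line, and put $\Pi=\ell\times_{Y_i}X$. This is a ruled surface with a section $\ell$ of self-intersection $C_{ij}$. The morphism $g:\Pi\to X\to Y_j$ contracts $\ell$ and contracts no ruling.

Suppose that $\ell^2\ge0$. Then $\ell$ moves in a pencil, and $g$ contracts all its smooth members, by Lemma \ref{rigid}. If $\ell^2>0$ the pencil has a base point, so $g$ contracts a dense open subset of $\Pi$. It then contracts a ruling, which is impossible. So $C_{ij}\le0$.

If $\ell^2=0$ then $\Pi=\ell\times\ell'$ for an $i$-line $\ell'$. Each $\ell\times\{x'\}$ maps to the $j$-line through $x'$. It does so isomorphically, since $\sO(\alpha_j)$ has degree $2$ on it. Hence $\Pi=\ell'\times_{Y_j}X$, and $C_{ji}=\ell'^2=0$.
\end{proof}

Connectedness will play no further role. We let $Q=\bigoplus\Z\alpha_i$ and $W=\langle s_i\rangle$ be the root lattice and Weyl group of $C$. Each $\lambda\in Q$ defines a line bundle $\sO(\lambda)$ on $X$.

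\section{Finiteness of the Weyl group}\label{weyl}

Let $\bw=(i_1,\dots,i_n)$ be a word in $I$ and let $x:S\to X$ be a morphism from a scheme. The \emph{Bott--Samelson tower} at $x$ is
$$Z_\bw(x)=S\times_{Y_{i_1}}X\times_{Y_{i_2}}\cdots\times_{Y_{i_n}}X .$$
It has projections $p_0=x,p_1,\dots,p_n=p$ to $X$. It is an iterated $\PP^1$-fibration over $S$, whose $a$th stage is marked by the section $p_a=p_{a-1}$. This section has normal bundle $p_{a-1}^*\sO(\alpha_{i_a})$; let $D_a\subset Z_\bw(x)$ be its inverse image. For $\lambda\in Q$ we have
\begin{equation}\label{step}
p_a^*\sO(\lambda)\cong p_{a-1}^*\sO(s_{i_a}\lambda)\otimes\sO(\langle\lambda,\alpha_{i_a}^\vee\rangle D_a).
\end{equation}
Indeed, on the $a$th stage both sides have the same degree on the fibres and the same restriction to the section.

Let $S=\Spec k$. The complement $Z^\circ$ of $\bigcup D_a$ is an iterated $\mathbb A^1$-bundle, so it is affine.

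\begin{lemma}\label{curve}
Suppose that $\bw$ is reduced. Let $\Gamma\to Z_\bw(x)$ be a non-constant morphism from a smooth complete connected curve whose image meets $Z^\circ$. Then $p$ does not contract $\Gamma$.
\end{lemma}

\begin{proof}
Put $w=s_{i_1}\cdots s_{i_n}$ and $\gamma_a=s_{i_n}\cdots s_{i_{a+1}}\alpha_{i_a}^\vee$. The coroot $\gamma_a$ is positive and $w\gamma_a$ is negative. Choose $\rho$ in a realization of $C$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. Then $\lambda=\rho-w^{-1}\rho$ lies in $Q$, and \eqref{step} gives
$$p^*\sO(\lambda)\cong\sO\Big(\sum m_aD_a\Big),\qquad
m_a=\langle\lambda,\gamma_a\rangle=\langle\rho,\gamma_a\rangle-\langle\rho,w\gamma_a\rangle>0 .$$
The image of $\Gamma$ lies in no $D_a$, and it meets some $D_a$ because $Z^\circ$ is affine. So $p^*\sO(\lambda)$ has positive degree on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
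Fix $x\in X(k)$, and let $\bw$ be reduced of length $n$.

Suppose that $X$ is locally of finite type over $\Sigma$. By Lemmas \ref{curve} and \ref{rigid}(2), the morphism $Z_\bw(x)\to X\times_\Sigma\Spec k$ is quasi-finite on $Z^\circ$. Its source is irreducible and its image contains $x$. So $n$ is at most the dimension of the target at $x$.

Suppose that $X$ is quasi-compact and quasi-separated. There is an affine morphism $X\to X_0$ with $X_0$ of finite type over $\Z$ \cite[Theorem 1.2.2]{CLO}. A complete connected curve that is contracted in $X_0$ is contracted in $X$. So $Z^\circ\to X_0\otimes k$ is quasi-finite and $n\le\dim (X_0\otimes k)$.

In both cases the length function is bounded. Hence $W$ is finite and $C$ is of finite type.
\end{proof}

The same bound applies to $|I|$, so in (2) the finiteness of $I$ need not be assumed.

\section{Bott--Samelson towers}\label{towers}

\subsection{Frames}

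From now on $C$ is symmetrizable. We recall some facts from Mathieu's construction \cite{M1,M2}; see also \cite[\S9.1]{RW}, and \cite{BK} for finite type.

There is a group ind-scheme $G$ over $\Z$, with subgroups $T\subset B\subset P_i$, such that $\sF=G/B$ and $\sP_i=G/P_i$. The map $G\to\sF$ has local sections. Let $o$ be the base point of $\sF$. We take $B$ to contain the positive root groups, so that the character $\beta$ of $B$ gives the line bundle $\sO(-\beta)$. The groups $B$ and $P_j$ are dual to the corresponding parts of the divided power form of the enveloping algebra, and act on all locally finite weight modules over these.

For a word $\bv=(i_1,\dots,i_n)$ put
$$Z_\bv=Z_\bv(o)=P_{i_1}\times^B\cdots\times^BP_{i_n}/B .$$
The cohomology of a $B$-module on $Z_\bv$ is computed by applying $R\Gamma(P_j/B,-)$ for $j=i_n,\dots,i_1$ in turn. The image of $Z_\bv$ in $\sF$ is a Schubert scheme $\sF_\bv$. It is flat and projective over $\Z$, its geometric fibres are Schubert varieties, and $c:Z_\bv\to\sF_\bv$ satisfies $Rc_*\sO=\sO$ after any base change. We also write $o$ for the section $\bigcap D_a$ of any tower.

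Let $x\in X(S)$, with $S$ affine. A \emph{$\bv$-frame} at $x$ consists of
\begin{itemize}
\item isomorphisms $t_j:o^*\sO(\alpha_j)\otimes\sO_S\to x^*\sO(\alpha_j)$ for all $j\in I$, and
\item an isomorphism $\phi:Z_\bv\times S\to Z_\bv(x)$ of marked towers which, for every $a$, induces $t_{i_a}$ on the normal line to $D_a$ along $o$.
\end{itemize}
By \eqref{step}, $\phi^*p^*\sO(\alpha_i)$ is isomorphic to the line bundle $\sO(\alpha_i)$ on $Z_\bv\times S$. We always use the unique isomorphism that agrees with $t_i$ along $o$.

A $\PP^1$-fibration with a section whose normal bundle is $L$ is equivalent, by removing the section, to a torsor under $L^{-1}$. So $Z_{\bv i}(x)\to Z_\bv(x)$ defines a class
$$\xi(\phi)\in H^1(Z_\bv\times S,\sO(-\alpha_i)).$$
Let $\xi_0$ be the class of $Z_{\bv i}\to Z_\bv$.

If $i$ occurs in $\bv$, choose $a$ with $i_a=i$. Then $\ell=\bigcap_{b\neq a}D_b$ maps isomorphically onto the $i$-line through $o$. Let $r$ be the restriction map to $H^1(\ell\times S,\sO(-\alpha_i))\cong\sO(S)$. If $i$ does not occur in $\bv$, put $r=0$.

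\begin{lemma}\label{obstruction}
The frame $\phi$ extends to a $\bv i$-frame if and only if $\xi(\phi)=\xi_0$. We always have $r\xi(\phi)=r\xi_0$, and this is a unit if $i$ occurs in $\bv$.
\end{lemma}

\begin{proof}
An extension of $\phi$ is the same as an isomorphism of the two torsors. Suppose that $i$ occurs in $\bv$. Then $p\phi$ restricts to an isomorphism $\psi$ from $\ell\times S$ to the $i$-line through $x$. Over these lines the torsors are the complements of the diagonals, and $\psi\times\psi$ identifies them. On normal bundles it induces $d\psi$, which is our chosen isomorphism because it agrees with $t_i$ along $o$. The class is a unit since, in every characteristic, each section of $\PP^1\times\PP^1\to\PP^1$ meets the diagonal.
\end{proof}

\subsection{Matrices of finite type}

In this subsection $C$ is of finite type and we work over $k$. We replace $T$ by the adjoint torus. Put $M=H^1(Z_\bv\otimes k,\sO(-\alpha_i))$. The following weight computation is the one in \cite[\S4.3]{GS}.

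\begin{lemma}\label{weights}
The weights of $T$ on $\ker r\subseteq M$ are positive roots.
\end{lemma}

\begin{proof}
Put $m=\langle\beta,\alpha_j^\vee\rangle$. The cohomology of $\sO(-\beta)$ on $P_j/B$ has weights $\beta,\beta+\alpha_j,\dots,s_j\beta$ if $m\le0$, none if $m=1$, and $\beta-\alpha_j,\dots,s_j\beta+\alpha_j$ if $m\geq2$. If $\beta$ is $0$ or $\alpha_j$, the only weight is $0$. If $\beta$ is any other positive root, they are all positive roots, and none except possibly $\beta$ is simple.

By induction, the weights of $M$ are positive roots or $0$. Moreover $0$ occurs at most once, and only if $i$ occurs in $\bv$. In that case $r$ is non-zero, by Lemma \ref{obstruction}.
\end{proof}

\begin{proposition}\label{finite}
If $C$ is of finite type then, for every word $\bv$, there is a $\bv$-frame at every geometric point of $X$.
\end{proposition}

\begin{proof}
Replace $X$ by $X\times\Spec k$. The $\bv$-frames of $\sF\otimes k$ at $o$ form a group $T\ltimes K_\bv$, which acts on $M$ and preserves $r$. By Lemma \ref{obstruction}, $K_{\bv i}$ is an extension of the stabilizer of $\xi_0$ in $K_\bv$ by the vector group $H^0(Z_\bv\otimes k,\sO(-\alpha_i))$. So every $K_\bv$ is a unipotent group scheme of finite type.

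We prove by induction that the sheaf $P\to X$ of $\bv$-frames has sections fppf locally. It is then a torsor under $T\ltimes K_\bv$, and the proposition follows. The claim is clear for the empty word. Assume it for $\bv$.

By Lemma \ref{obstruction}, $\xi$ is an equivariant morphism from $P$ to the affine space $A=\xi_0+\ker r$. The point $\xi_0$ is fixed by $T$, and by Lemma \ref{weights} a cocharacter of $T$ contracts $A$ to it. Let $O\subseteq A$ be the $K_\bv$-orbit of $\xi_0$; this is a locally closed subscheme and $K_\bv\to O$ is faithfully flat. Its boundary is closed and $T$-stable and does not contain $\xi_0$, so is empty. Thus $O$ is closed.

Let $J$ be a finite-dimensional $(T\ltimes K_\bv)$-submodule that generates the ideal of $O$. Then $\xi$ defines a section of the vector bundle on $X$ associated to $P$ and $J^\vee$. The weights of $J^\vee$ are non-empty sums $\beta$ of positive roots. As $K_\bv$ is unipotent, the bundle is filtered by the line bundles $\sO(-\beta)$. Since $C$ is of finite type, each such $\beta$ has $\langle\beta,\alpha_j^\vee\rangle>0$ for some $j$, so that $\pi_{j*}\sO(-\beta)=0$.

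The section therefore vanishes, and $\xi$ factors through $O$. Hence, fppf locally, there are $\bv$-frames with $\xi(\phi)=\xi_0$, and these extend to $\bv i$-frames.
\end{proof}

\begin{remark}
The comparison in \cite[\S4.4]{GS} goes through invariants of the automorphism group of the tower. We use the orbit because $K_\bv$ need not fix $\xi_0$. In type $B_2$, with $\alpha_1$ short, $\bv=(1,2,1)$ and $i=2$, the group $K_\bv$ has dimension $1+3+1=5$. But $K_{\bv i}$ acts faithfully on $\sF$, so has dimension at most $4$.
\end{remark}

\subsection{Global bases}

For the rest of this section $C$ is symmetric. Let $U$ be its quantized enveloping algebra over $\Q(q)$, with generators $e_j,f_j$, and let $U^+$ be the subalgebra generated by the $e_j$. For dominant weights $\lambda,\mu$ let $V(\lambda,\mu)=V(\lambda)\otimes V(-\mu)$ be the tensor product of the simple highest and lowest weight modules, and put $z_{\lambda,\mu}=u_\lambda\otimes u_{-\mu}$. We use the following results of Lusztig \cite[Chapters 23--25]{Lu} and Kashiwara \cite{K2,K3}, in Kashiwara's conventions.

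\begin{enumerate}
\item[(G1)] The module $V(\lambda,\mu)$ is generated by the weight vector $z_{\lambda,\mu}$, subject to its being killed by all $f_j^{\langle\lambda,\alpha_j^\vee\rangle+1}$ and $e_j^{\langle\mu,\alpha_j^\vee\rangle+1}$. It has a crystal base $(L,\bB(\lambda)\otimes\bB(-\mu))$ at $q=0$ and a bar involution fixing $z_{\lambda,\mu}$. It has a bar-invariant global basis $\{\G(b)\}\subset L$ lifting the crystal. This is a basis of the tensor product of the $\Z[q^{\pm1}]$-forms, and $\G(u_\lambda\otimes b)=u_\lambda\otimes\G(b)$.

\item[(G2)] The modified algebra $\dot U=\bigoplus U1_\nu$ has a global basis. The map $U1_{\lambda-\mu}\to V(\lambda,\mu)$ sends the basis elements that it does not kill bijectively onto the global basis. For fixed $\lambda-\mu$, a given basis element is not killed when $\lambda$ is large. The anti-involution $*$ that fixes $e_j,f_j$ and sends $1_\nu$ to $1_{-\nu}$ permutes the basis.

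\item[(G3)] Say that a subset $\bS$ of a crystal has the \emph{string property} if, for all $j$, it meets each $j$-string in the empty set, the top element, or the whole string. Let $\D_j\bS$ be the union of the $j$-strings that meet $\bS$, and put $\D_\bv=\D_{i_1}\cdots\D_{i_n}$. Then every $\D_\bv\{u_\lambda\}\subseteq\bB(\lambda)$ has the string property.
\end{enumerate}

We call $\bS$ \emph{good} if $\D_\bv\bS$ has the string property for every word $\bv$, including the empty one. We write $\langle\bS\rangle$ for the span of $\G(\bS)$.

\begin{lemma}\label{good}
\begin{enumerate}
\item[(1)] A union of good sets is good. So is the intersection of a good set with a union of connected components.
\item[(2)] The set $u_\lambda\otimes\bB(-\mu)$ is good.
\item[(3)] Let $\bB,\bB'$ be crystals of integrable modules, and let $\theta:\Q\bB\to\Q\bB'$ be a linear map commuting with all $\tilde e_j,\tilde f_j$. If $\bS\subseteq\bB$ is good, then so is the union $\theta[\bS]$ of the supports of the $\theta(b)$, $b\in\bS$.
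\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear.

(2) Let $\sigma,\sigma'$ be $j$-strings and let $b$ be the top of $\sigma$. By the tensor product rule, $b\otimes\sigma'$ contains the tops of all strings in $\sigma\otimes\sigma'$. Its other elements, if any, make up the rest of one string. So if $\bS$ has the string property then so does $\bS\otimes\bB(-\mu)$, and $\D_j(\bS\otimes\bB(-\mu))=\D_j\bS\otimes\bB(-\mu)$. Now apply (G3).

(3) The map $\theta$ commutes with the projections $\tilde f_j^n\tilde e_j^n$ and $\tilde e_j^n\tilde f_j^n$. So it takes the top of a $j$-string to a combination of tops of $j$-strings of the same length. It takes the $n$th element of the string to the same combination of $n$th elements. Hence $\theta[\bS]$ inherits the string property, and $\D_j\theta[\bS]=\theta[\D_j\bS]$.
\end{proof}

Call $\bS\subseteq\bB(\lambda)\otimes\bB(-\mu)$ \emph{admissible} if it is good, its elements have only finitely many first factors, and $\langle\bS\rangle$ is $U^+$-stable. Let $N(\bS)$ be the $\Z$-span of $\G(\bS)$ at $q=1$. Its weights are bounded below and have finite multiplicities, so its graded dual $N(\bS)^\vee$ is a $B$-module. The next lemma adapts Kashiwara's proof of the Demazure character formula \cite{K2}.

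\begin{lemma}\label{demazure}
If $\bS$ is admissible then so is $\D_j\bS$, and $\langle\D_j\bS\rangle=\sum_nf_j^n\langle\bS\rangle$. Moreover
$$R\Gamma(Z_\bv,N(\bS)^\vee)=N(\D_\bv\bS)^\vee ,$$
compatibly with inclusions of admissible sets.
\end{lemma}

\begin{proof}
Only finitely many elements of $\bS$ have weight in a given coset of $\Z\alpha_j$. Let $\sigma_1,\dots,\sigma_m$ be the $j$-strings through them, in order of decreasing length, with tops $b_1,\dots,b_m\in\bS$. Put $V_a=\langle\sigma_1\cup\dots\cup\sigma_a\rangle$. We claim that $V_a$ is stable under $e_j$ and $f_j$, and that modulo $V_{a-1}$
$$e_j\G(b_a)=0,\qquad f_j^{(n)}\G(b_a)=\G(\tilde f_j^nb_a).$$
Assume this for $a-1$. The vector $e_j\G(b_a)$ lies in $\langle\bS\rangle$, and elements of $\bS$ of its weight lie on longer strings. This gives the first equation. So in the quotient by $V_{a-1}$ we have $f_j^{(n)}\G(b_a)=\tilde f_j^n\G(b_a)$. The coefficients of this vector in the global basis are bar-invariant Laurent polynomials regular at $q=0$, hence constants, and its residue is $\tilde f_j^nb_a$. This gives the second equation and proves the claim.

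It follows that $\langle\D_j\bS\rangle=\sum f_j^n\langle\bS\rangle$. This is $U^+$-stable, so $\D_j\bS$ is admissible and $N(\D_j\bS)^\vee$ is a $P_j$-module. Restriction to $N(\bS)$ therefore defines a map
$$N(\D_j\bS)^\vee\to R\Gamma(P_j/B,N(\bS)^\vee).$$
The $V_a$ filter $N(\D_j\bS)$ by Weyl modules for $SL_2$. By the string property, each corresponding piece of $N(\bS)$ is the whole Weyl module or its highest weight line. In both cases the cohomology of its dual on $\PP^1$ is the dual Weyl module, in degree $0$. So the map is an isomorphism, and we iterate.
\end{proof}

\subsection{The vanishing theorem for symmetric matrices}

Fix $i\in I$. Let $\varpi$ be an $i$th fundamental weight, and put $V=V(\varpi,\varpi)$ and $z=z_{\varpi,\varpi}=u\otimes u_-$. The next lemma is modelled on the $W$-graph formula of \cite{KL}. It is here that the symmetry of $C$ is needed: it makes the parameter of the $i$th copy of $U_q(\mathfrak{sl}_2)$ equal to $q$, and not a higher power of $q$.

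\begin{lemma}\label{integral}
If $y$ is a global basis element of $U1_0$ with $yz=0$, then $ye_if_iz$ is a $\Z$-linear combination of the global basis of $V$.
\end{lemma}

\begin{proof}
The coefficients are bar-invariant elements of $\Z[q^{\pm1}]$, so it is enough to show that they are regular at $q=0$. Let $y'$ be a basis element of $U1_0$, of the same weight as $y$, with $y'z\ne0$. Then $y'\neq y$. By (G2), the coefficient of $y'z$ in $ye_if_iz$ is $\gamma(f_ie_iy^*)$, where $\gamma$ denotes the coefficient of $y'^*$. Since $f_i^2z=0$, the functional $\gamma$ kills $f_i^2\dot U$.

Choose a module $V(\lambda,\mu)$ in which neither $y^*$ nor $y'^*$ is killed. Then $\gamma$ descends to a coordinate for its global basis. The image $v$ of $y^*$ is a basis element of weight $0$, and $\gamma(v)=0$. Write $v=\sum_nf_i^{(n)}v_n$, where $e_iv_n=0$ and $v_n$ has weight $n\alpha_i$. Then $f_ie_iv=\sum_n[n][n+1]f_i^{(n)}v_n$, so that
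$$\gamma(f_ie_iv)=(q+q^{-1})\,\gamma(f_iv_1).$$
As $v$ lifts an element of the crystal, $f_iv_1$ is congruent to $0$ or to $v$ modulo $qL$. In either case $\gamma(f_iv_1)$ vanishes at $q=0$.
\end{proof}

Put
$$\bS_1=\D_i(u\otimes\bB(-\varpi))=\{u,\tilde f_iu\}\otimes\bB(-\varpi).$$
By Lemmas \ref{good} and \ref{demazure} this set is admissible, and $\langle\bS_1\rangle=U^+z+U^+f_iz$. Let $\bS_2\subset\bS_1$ consist of the elements whose weight is a non-empty sum of simple roots. Its complement is $\{u\otimes u_-,\ \tilde f_iu\otimes u_-,\ \tilde f_iu\otimes\tilde e_iu_-\}$.

\begin{lemma}\label{key}
$\bS_2$ is admissible.
\end{lemma}

\begin{proof}
We only need to show that it is good. The element $u\otimes u_-$ is a connected component by itself, so $\bS_0=u\otimes(\bB(-\varpi)\setminus\{u_-\})$ is good.

By (G1), for large $\lambda$ there are homomorphisms $\pi,\theta:V(\lambda,\lambda)\to V$ that take $z'=z_{\lambda,\lambda}$ to $z$ and to $e_if_iz$ respectively. By (G2), $J=\ker\pi$ is spanned by global basis elements. These are indexed by a union $\bB_J$ of connected components. So $\bS_J=\bB_J\cap(u_\lambda\otimes\bB(-\lambda))$ is good, and $\langle\bS_J\rangle=J\cap U^+z'$.

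By Lemma \ref{integral}, the restriction of $\theta$ to $J$ has an integer matrix in the global bases. It therefore preserves crystal lattices, and the same matrix defines a map $\theta:\Q\bB_J\to\Q(\bB(\varpi)\otimes\bB(-\varpi))$ that commutes with all $\tilde e_j,\tilde f_j$. By Lemma \ref{good}, $\theta[\bS_J]$ is good.

Now $e_jf_iz=0$ for $j\ne i$, and $e_i^2f_iz$ is a multiple of $e_iz$. Hence
$$\langle\bS_2\rangle=\langle\bS_0\rangle+\sum_{j\ne i}U^+e_je_if_iz .$$
The space $\langle\bS_J\rangle$ contains $U^+e_jz'$ for $j\neq i$, and does not contain $z'$. So $\langle\bS_2\rangle=\langle\bS_0\rangle+\theta\langle\bS_J\rangle$. It follows that $\bS_2=\bS_0\cup\theta[\bS_J]$, which is good.
\end{proof}

\begin{theorem}\label{vanishing}
If $C$ is symmetric, then $r$ is injective on $H^1(Z_\bv\times S,\sO(-\alpha_i))$ for every word $\bv$, every $i$ and every affine scheme $S$.
\end{theorem}

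\begin{proof}
By Lemma \ref{demazure}, $N(\bS_1)^\vee$ and $N(\bS_2)^\vee$ have no higher cohomology on $Z_\bv$, and the map between their global sections is surjective. So the dual of $N(\bS_1)/N(\bS_2)$ has no higher cohomology.

This quotient has the $\Z$-basis $z$, $f_iz$, $e_if_iz$, and $z$ spans a direct summand. The other two vectors give an extension
$$0\to\sO(-\alpha_i)\to\mathcal E\to\sO\to0$$
on $Z_\bv$ with $H^m(\mathcal E)=0$ for $m>0$. Therefore $H^m(Z_\bv,\sO(-\alpha_i))=0$ for $m\geq2$, so that $H^1$ commutes with base change. Also $H^1(Z_\bv,\sO(-\alpha_i))$ is a cyclic group of weight $0$.

If $i$ occurs in $\bv$, then $r$ maps this cyclic group onto $\Z$, so is an isomorphism. If not, then $\alpha_i$ has coefficient $1$ in every weight of the cohomology, and the group is zero.
\end{proof}

For simply laced groups of finite type over $\mathbb C$, the corresponding rigidity of Bott--Samelson varieties is known; see \cite{OSWW,CKP}.

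\section{The bundle structure}\label{bundle}

In this section every block of $C$ is of finite type or symmetric. By Lemma \ref{rigid}, a chart $e$ identifies $\tau_i\times1_S$ with a pullback of $\pi_i$. So it induces a $\bv$-frame at $e(o)$ for every $\bv$. We first go in the opposite direction.

\begin{proposition}\label{descent}
Let $\phi$ be a $\bv$-frame at $x\in X(S)$. Then $p\phi:Z_\bv\times S\to X$ factors uniquely through a morphism $\bar\phi:\sF_\bv\times S\to X$. For every $j$, this maps each $j$-line contained in $\sF_\bv\times S$ isomorphically onto a $j$-line.
\end{proposition}

\begin{proof}
By Lemma \ref{rigid} we can take $S=\Spec k$. Write $\bv=\bu i$, and assume the result for $\bu$. We then have a morphism $\sF_\bu\to X$ and two $\PP^1$-fibrations
$$A=\sF_\bu\times_{\sP_i}\sF,\qquad A'=\sF_\bu\times_{Y_i}X$$
over $\sF_\bu$. The frame is an isomorphism between their pullbacks to $Z_\bu$. Since $\Isom(A,A')$ is affine over $\sF_\bu$, it descends to an isomorphism $A\to A'$.

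By the Bruhat decomposition, an $i$-line $\ell$ that meets $\sF_\bu$ does so in one point or lies in it. So the fibres of $A\to\sF_\bv$ that are not points are the curves $\ell\times\{y\}$ with $y\in\ell\subseteq\sF_\bu$. By induction such an $\ell$ maps onto an $i$-line $\ell'$ of $X$. Over $\ell$ the isomorphism $A\to A'$ is a map from $\ell$ to the affine variety $\Isom(\ell,\ell')$, so is constant. Thus $A\to A'\to X$ contracts $\ell\times\{y\}$. So $p\phi$ contracts all fibres of $Z_\bv\to\sF_\bv$, and Lemma \ref{rigid} gives $\bar\phi$.

There are $j$-lines in $\sF_\bv$ only if $j$ occurs in $\bv$, say $j=i_a$. They are then parametrized by a union of Schubert varieties in $\sP_j$, which is connected. The one through $o$ is the image of $\bigcap_{b\ne a}D_b$, so it maps isomorphically onto the $j$-line through $x$. By Lemma \ref{rigid}, all of them are contracted by $\pi_j\bar\phi$. The degree of $\bar\phi^*\sO(\alpha_j)$ on each is $2$, so each maps isomorphically onto a $j$-line.
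\end{proof}

\begin{proposition}\label{charts}
For every $x\in X(S)$ there is, \'etale locally on $S$, a chart $e$ with $e(o)=x$.
\end{proposition}

\begin{proof}
Take $S$ affine, and suppose first that $C$ is of finite type. Let $\bw$ be a reduced word for the longest element of $W$. Put $Z=Z_\bw(x)$ and $L=p^*\sO(2\rho)$, where $2\rho$ is the sum of the positive roots. By Proposition \ref{finite}, each geometric fibre of $(Z,L)$ is isomorphic to that of $(Z_\bw,\sO(2\rho))$. So on the fibres $L^n$ has no higher cohomology for $n\geq0$, and the section ring of $L$ is the anticanonical ring of $\sF$. This ring is generated in degree $1$ with quadratic relations \cite[\S3.5]{BK}.

By cohomology and base change, $F=\operatorname{Proj}\bigoplus H^0(Z,L^n)$ is smooth and projective over $S$, with geometric fibres $\sF$, and the natural map $c:Z\to F$ has $c_*\sO=\sO$. By Proposition \ref{descent}, $p$ contracts the fibres of $c$. So it factors through a morphism $h:F\to X$.

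Demazure \cite{De} proved that $H^1(\sF\otimes k,\Theta)=0$ in every characteristic, where $\Theta$ is the tangent bundle. Hence $\Isom_S(\sF\times S,F)$ is smooth over $S$. The locus of those $\psi$ for which $h\psi$ is a chart is open, by Lemma \ref{rigid}. It meets every geometric fibre, by Proposition \ref{descent}. So it has sections \'etale locally. Translating by a local section of $G$, we arrange that $\psi(o)=c(o)$, and then $h\psi(o)=x$.

In general write $I=I'\sqcup I''$, where $I'$ is the union of the blocks of finite type. Let $\bw$ be a reduced word for the longest element belonging to $I'$. By the first case there is a $\bw$-frame at $x$, after an \'etale localization. If $\bv$ is a word in $I''$, then $Z_{\bw\bv}=Z_\bw\times Z_\bv$, and for $i\in I''$ the bundle $\sO(-\alpha_i)$ comes from the second factor. By Theorem \ref{vanishing} and Lemma \ref{obstruction}, every $\bw\bv$-frame extends to a $\bw\bv i$-frame, with no further localization.

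Continue along an infinite word in which every element of $I''$ occurs infinitely often. The schemes $\sF_{\bw\bv}$ exhaust $\sF$, and the morphisms of Proposition \ref{descent} fit together to give a chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $E$ be the sheaf of charts of $X$. Let $\sG$ be the sheaf of automorphisms of $\sF$ that take $i$-lines to $i$-lines for each $i$; it receives a homomorphism from $G$. We claim that evaluation $E\times\sF\to X$ is an \'etale $\sG$-torsor for the action $(e,y)g=(eg,g^{-1}y)$.

It has local sections by Proposition \ref{charts}. Suppose that $e(y)=e'(y')=x$ over $S$. We need a unique $g$ with $e'g=e$ and $gy=y'$. Working locally and translating by $G$, we can take $y=y'=o$. For every $\bv$ the two charts give isomorphisms
$$Z_\bv\times S\longrightarrow Z_\bv(x)\longleftarrow Z_\bv\times S,$$
and so a $\bv$-frame of $\sF$ at $o$. Let $\bv$ run over the initial segments of an infinite word containing every letter infinitely often. By Proposition \ref{descent} these frames descend to a chart $g$ of $\sF$ with $go=o$ and $e'g=e$. Any such $g$ induces the same frames, so $g$ is unique. Exchanging $e$ and $e'$ gives its inverse. This proves the claim.

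Let $H=[E/\sG]$ be the quotient stack for the \'etale topology. The torsor, with its projection to $E$, defines a morphism $X\to H$ such that $X\times_HE=E\times\sF$. So $X\to H$ is an \'etale $\sF$-bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We show that for every chart $e$ the map $\sF\times S\to X\times S$ is a monomorphism. As it is locally of finite type, we can take $S=\Spec k$ and test it on points with values in $A=k$ and $A=k[\epsilon]$.

Suppose that $e(y)=e(y')$. There is $g\in\sG(A)$ with $eg=e$ and $gy=y'$. Since $\sG$ acts freely on $E\times\sF$, we have $g=1$ as soon as $g$ has a fixed point in $\sF(A)$. Let $A=k$. Then $g$ fixes the classes $\alpha_i$, which generate the $l$-adic cohomology ring of $\sF$. Its Lefschetz number is $|W|$, so it has a fixed point. Let $A=k[\epsilon]$. Then $g\equiv1$ modulo $\epsilon$, by the first case, so $g$ is a vector field. This has a zero, since the top Chern class of $\Theta$ has degree $|W|$.

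Hence $\sG$ acts freely on $E$, and $H$ is a sheaf. The equivalence relation $X\times_HX$ is an \'etale $\sF$-bundle over $X$, so it is an algebraic space smooth over $X$. By Artin's theorem on quotients by smooth equivalence relations, $H$ is an algebraic space.
\end{proof}

The additional properties of $H$ obtained in \cite{GS} follow.

\begin{corollary}
In Theorem \ref{main}(3), suppose that the $\pi_i$ are defined over a scheme $\Sigma$. Then so is $X\to H$. If $X$ is flat, smooth or proper over $\Sigma$, then so is $H$. If $X$ is projective over $\Sigma$, then $H$ is a closed subscheme of $\operatorname{Hilb}_{X/\Sigma}$.
\end{corollary}

\begin{proof}
For any chart, the composite $\sF\times S\to\Sigma$ factors through $S$, because it does so on the Bott--Samelson towers. So $X\to\Sigma$ factors through $H$. The three properties descend along the smooth proper surjection $X\to H$. In the projective case its fibres define a proper monomorphism $H\to\operatorname{Hilb}_{X/\Sigma}$.
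\end{proof}

\section{Wild ramification}\label{example}

The affine flag variety of a simply connected, absolutely simple, tamely ramified group is a Kac--Moody flag variety \cite{PR}. In the wild characteristics, Louren\c co \cite{Lo} showed that the twisted Kac--Moody flag varieties belong to pseudo-reductive groups. This suggests looking for counterexamples among wildly ramified reductive groups.

\begin{proof}[Proof of Theorem \ref{wild}]
Let $\operatorname{char}k=2$ and $\Lambda=k((t))$. For odd $n>0$ let $\Lambda_n$ be the separable quadratic extension defined by $y^2+y=t^{-n}$; its ramification break is $n$. Let $\varphi_n$ be the orthogonal sum of its norm form and two hyperbolic planes.

Let $X_n$ be the affine flag variety of $\operatorname{Spin}(\varphi_n)$. It is connected \cite{PR} and ind-projective \cite{Ri}. The three parahoric subgroups lying immediately above the Iwahori subgroup give three $\PP^1$-fibrations \cite[Theorem 1.4 and \S8]{PR}. The $k$-points and lines of $X_n$ are the chambers and panels of the Bruhat--Tits building $\Delta_n$, which has type $\widetilde C_2$.

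Each pair of fibrations restricts to the standard pair on the flag variety of the reductive quotient of a maximal parahoric subgroup. So the matrix of $X_n$ has Weyl group $\widetilde C_2$, and only finitely many matrices occur.

Suppose that $X_n$ is an \'etale $\sF$-bundle. Then it has a chart over $k$. This is a map between the chambers of two buildings of the same type that is bijective on every panel. In a building, the chambers at Weyl distance $w$ from a given chamber correspond bijectively to the galleries from it whose type is a fixed reduced word for $w$. So the chart is an isomorphism of buildings $\sF(k)\to\Delta_n$.

If this happens for infinitely many $n$, then infinitely many $\Delta_n$ are isomorphic. So are their buildings at infinity, which are the generalized quadrangles of singular points and lines of the forms $\varphi_n$ \cite{We}. Among any three of these quadrangles there are two, say for $m\neq n$, related by an isomorphism that takes points to points. Such a quadrangle determines its field and anisotropic quadratic form up to similarity \cite[Chapter 35]{TW}. So some automorphism of the field $\Lambda$ takes the norm form of $\Lambda_m$ to one similar to that of $\Lambda_n$. It then takes $\Lambda_m$ to $\Lambda_n$, these being the discriminant algebras.

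But every automorphism of $\Lambda$ preserves the valuation. Indeed, the units of $k[[t]]$ are the infinitely $3$-divisible elements of $\Lambda^\times$, and they generate $k[[t]]$ additively. So the ramification breaks $m$ and $n$ are equal, a contradiction. Hence $X_n$ is an \'etale $\sF$-bundle for at most finitely many $n$.
\end{proof}

\end{document}
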